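# Criterion for the Boson-Profile Change in a Trapped Bose-Fermi Mixture with Repulsive Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of a trapped, repulsive boson-fermion mixture is studied in mean-field theory, with the boson kinetic energy retained. We find an explicit ratio $R_*$ that decides whether the fermions change the condensate density. The $L^1$ change $D\in[0,2]$ of the normalized density is proved to obey $D\le CR_*^{1/5}$ and $2-D\le CR_*^{-1/2}$, with one constant $C$ for all particle numbers, masses, trap frequencies and couplings. The bounds hold for Thomas-Fermi fermions and, in the dilute regime, for exact fermion orbitals with open or closed shells. The ratio $R_{int}$ of Miyakawa, Oda, Suzuki and Yabu can diverge while the profile stays unchanged. For a large Thomas-Fermi sea we also obtain the exact thresholds and the limiting profile.

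PACS numbers: 03.75.Hh, 05.30.Fk, 67.85.Pq

## I. Introduction

Degenerate mixtures of bosonic and fermionic atoms can now be prepared with tunable interactions. Phase separation [2] and the fermion-mediated attraction between bosons [3] have both been observed. A basic question for any such mixture is whether the fermions change the condensate at all.

Mølmer and Nygaard [4] found strongly modified profiles by solving coupled Gross-Pitaevskii (GP) and Thomas-Fermi (TF) equations. Miyakawa, Oda, Suzuki and Yabu [1] then proposed that the boson profile changes strongly when $R_{int}\gtrsim1$. Here $R_{int}$ is the ratio of the boson-fermion to the boson-boson mean field at the trap center. Their argument is an order-of-magnitude estimate, checked against several numerical solutions.

Later work identified the individual mechanisms: the instability of the uniform mixture [5], the pressure balance at an interface [6], and the effective trap and coupling of a small condensate in a large sea [3,7]. Ufrecht et al. [8] classified the continuous profiles in terms of the chemical potentials, with the boson kinetic energy dropped. Cárdenas et al. [9] derived the mediated attraction rigorously from a many-body Hamiltonian on a torus, for a very large Fermi momentum. To our knowledge, no criterion for the profile change has been proved over the whole parameter range of a trapped mixture.

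In this paper we prove such a criterion for repulsive interactions. It concerns the true minimizers of the mean-field energy, so it covers phase-separated and symmetry-broken states. It also holds without the TF approximation for the fermions. For that purpose we prove a harmonic-oscillator version, uniform in the fermion number, of the inequality of Frank, Lewin, Lieb and Seiringer [10] for repulsive potentials.

The models are defined in Sec. II and the theorems are stated in Sec. III. Sec. IV contains the proofs. In Sec. V we compare the criterion with $R_{int}$ and evaluate it for the potassium mixtures of Ref. [1].

## II. Formulation

We consider $N_b$ condensed bosons and $N_f$ spin-polarized fermions at $T=0$ in concentric isotropic harmonic traps. As in Ref. [1], lengths are measured in units of $\xi_b=\sqrt{\hbar/m_b\omega_b}$ and energies in units of $\hbar\omega_b/2$. We put $R_m=m_f/m_b$ and $R_\omega=\omega_f/\omega_b$. The couplings, written $\tilde g$ and $\tilde h$ in Ref. [1], are

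$$g=8\pi a_{bb}\ge0,\qquad h=4\pi(1+R_m^{-1})\,a_{bf}>0 .$$

The energy of an order parameter with $\int|\Phi|^2=N_b$ is

$$E[\Phi]=\int\Big(|\nabla\Phi|^2+x^2|\Phi|^2+\tfrac g2|\Phi|^4\Big)+F[h|\Phi|^2],\qquad F[V]=E_f[V]-E_f[0].\tag{1}$$

Here $E_f[V]$ is the ground-state energy of the fermions in the additional potential $V$. We treat two models, labeled by $\theta$.

In the **TF model** ($\theta=0$),

$$E_f[V]=\min_{n_f\ge0,\ \int n_f=N_f}\int\Big[\frac{3(6\pi^2)^{2/3}}{5R_m}\,n_f^{5/3}+(R_mR_\omega^2x^2+V)\,n_f\Big].$$

Its Euler-Lagrange equations are the coupled GP and TF equations of Refs. [1,4].

In the **orbital model** ($\theta=1$), $E_f[V]$ is the sum of the $N_f\ge1$ lowest eigenvalues of $-\nabla^2/R_m+R_mR_\omega^2x^2+V$.

In both models $F$ is nondecreasing in $V$, and $F[0]=0$. A *ground state* is any minimizer of (1). Minimizers exist by the direct method, since all terms of the energy are nonnegative and the traps are confining. They need not be unique or spherical.

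The scales of the unperturbed Fermi cloud are

$$\lambda=(6N_f)^{1/3},\quad \mu=2R_\omega\lambda,\quad k_F^2=R_m\mu,\quad n_*=\frac{k_F^3}{6\pi^2},\quad R_f^2=\frac{\mu}{R_mR_\omega^2}.\tag{2}$$

They satisfy $k_FR_f=2\lambda$ and $N_f=\pi^2n_*R_f^3/8$. In the orbital model only, we assume

$$R_mN_b\ge1,\qquad (1+R_m^{-1})\,k_Fa_{bf}\le1 .\tag{3}$$

The first condition says that the condensate outweighs one fermion. The second is a diluteness condition.

Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line.

## III. Qualitative Study of Solutions

### i) *Scaled energy*

The size of the pure condensate is of order $L=(1+gN_b)^{1/5}$. We set $x=Ly$ and $|\Phi|^2=N_bL^{-3}n(y)$, with $n=u^2$, $u\ge0$ and $\int n=1$. After division by $N_bL^2$, the energy becomes

$$\mathcal E[u]=B[u]+f[n],\qquad B[u]=\int\Big(\epsilon^2|\nabla u|^2+y^2u^2+\tfrac\gamma2u^4\Big),\tag{4}$$

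where $f=F/(N_bL^2)$, $\gamma=gN_b/L^5\in[0,1)$ and $\epsilon=(1-\gamma)^{2/5}$. The ideal Bose gas is $\gamma=0$, and the bosonic TF limit is $\gamma\to1$.

Let $u_0$ be the minimizer of $B$, with $n_0=u_0^2$ and $B_0=B[u_0]$. We measure the profile change by

$$D=\int|n-n_0|\in[0,2].$$

The value $D=2$ means that the two profiles do not overlap.

We use four dimensionless numbers:

$$w=\frac{hn_*}{L^2},\qquad \nu=\frac{\mu L^3}{hN_b},\qquad P=w\nu,\qquad r=\frac{R_f}{L}.\tag{5}$$

The number $w$ compares the mean field of the fermions with the boson energy scale. For $gN_b\ge1$ it equals $R_{int}=hn_f(0)/gn_b(0)$, evaluated with the uncoupled densities, up to a factor between $c$ and $C$. The number $\nu$ is the scaled boson density that expels the fermions. The numbers $P$ and $r$ are the ratios of the pressures and of the radii of the two clouds.

### ii) *Change of the boson density profile*

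Define a buoyancy ratio, a mediated-interaction ratio, and their combination with (5):

$$R_{buo}=\frac{w}{r^2},\qquad R_{med}=\frac{w}{\gamma\nu+\nu^{2/3}},$$

$$\boxed{R_*=\min\{\,w,\ P,\ r,\ R_{buo}+R_{med}\,\}}\tag{6}$$

**Theorem 1.** *There is an absolute constant $C$ such that every ground state of the TF model, and every ground state of the orbital model under condition (3), satisfies*

$$D\le C\,R_*^{1/5},\qquad 2-D\le C\,R_*^{-1/2}.\tag{7}$$

The first bound says that the condensate is unchanged in each of four situations:

- the mean field of the fermions is weak;
- their pressure is low;
- their cloud is small;
- their mean field is almost constant across the condensate.

The ratio $R_{int}$ detects only the first situation. The second bound says that the list is complete. When all four entries of (6) are large, the condensate loses its overlap with the original profile.

### iii) *Exact thresholds in a large Fermi sea*

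In the region $w\gg1$, where $R_{int}$ predicts a large change, the window $R_*\sim1$ can be resolved further. Put

$$\beta=\frac{3w}{2r^2},\qquad\chi=\frac{3w}{2\nu}.$$

**Theorem 2.** *In the TF model, take a sequence of parameters with $w\to\infty$, $\gamma\to\gamma_\infty>0$, $\beta\to\beta_\infty<\infty$ and $\chi\to\chi_\infty<\infty$. Let $n$ be any ground-state densities.*

*(a) If $\beta_\infty<1$ and $\chi_\infty<\gamma_\infty$, then $\int|n-n_{\rm eff}|\to0$, where $n_{\rm eff}$ is the minimizing density of*

$$B_{\rm eff}[u]=\int\Big(\epsilon^2|\nabla u|^2+(1-\beta)y^2u^2+\tfrac{\gamma-\chi}2u^4\Big).$$

*(b) If $\beta_\infty>1$ or $\chi_\infty>\gamma_\infty$, then $D\to2$.*

The effective trap and coupling in (a) are known from local-density expansions [3,5,7]. The theorem shows that they describe the global ground state up to the thresholds.

## IV. Variational Procedure

### i) *Energy of a repulsive potential in the Fermi sea*

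**Lemma 1.** *In each model there are a density $\rho_0\ge0$ and a number $\bar n\in[cn_*,Cn_*]$ with the following properties.*

*(a) Everywhere, $\rho_0\le Cn_*$ and $|\rho_0-\bar n|\le Cn_*(x^2/R_f^2+\theta/\lambda)$. For $|x|\ge2R_f$, $\rho_0\le C\theta n_*e^{-\lambda x^2/2R_f^2}$.*

*(b) For $0\le V\in L^1\cap L^3$,*

$$0\le\int\rho_0V-F[V]\le Cn_*\int V\Big(\frac V\mu+\frac\theta\lambda\Big).$$

*(c) If $V\ge0$ is bounded and vanishes for $|x|>\ell$, then $F[V]\le Cn_*\mu\,(\ell+\theta/k_F)^3$.*

*Proof for the TF model.* Let $a=1-x^2/R_f^2$, $\rho_0=n_*a_+^{3/2}$ and $\bar n=n_*$. Part (a) is immediate. Using $\rho_0$ as a trial density gives $F[V]\le\int\rho_0V$.

Introducing the chemical potential $(1+s)\mu$, we have

$$E_f[V]=\max_{s>-1}\Big\{(1+s)\mu N_f-\tfrac25n_*\mu\int(a+s-V/\mu)_+^{5/2}\Big\}.\tag{8}$$

For $V=0$ the maximum is at $s=0$. Choosing $s=0$ for general $V$ gives

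$$F[V]\ge F_{loc}[V]\equiv\tfrac25n_*\mu\int\big[a_+^{5/2}-(a-V/\mu)_+^{5/2}\big]\ge\int\rho_0V-\frac{3n_*}{4\mu}\int V^2.\tag{9}$$

The last step holds because $\frac25t_+^{5/2}$ has second derivative at most $3/2$ for $t\le1$. This proves (b).

For (c) with $\ell\le R_f$, take the fermions inside the ball $|x|\le\ell$ and spread them uniformly over the shell $R_f<|x|<2R_f$. There are at most $Cn_*\ell^3$ of them, and each costs at most $C\mu$. For $\ell>R_f$, put all fermions uniformly in a cube of side $R_f$ just outside the ball. This costs at most $CN_f\mu\ell^2/R_f^2\le Cn_*\mu\ell^3$. ∎

*Proof for the orbital model.* The statements do not depend on the units. We choose units in which the fermion Hamiltonian is $H=\frac12(-\nabla^2+x^2)$. Then $\mu=\lambda$ and $k_F^2=R_f^2=2\lambda$.

Let $\Pi_j$ project on the shell of energy $j+\frac32$, and let $J$ be the last shell that contains a fermion. Put $\Lambda=J+2$. Counting states gives $J<\lambda<J+2$, so $\Lambda$ and $\lambda$ are comparable. Let $\Pi^-=\sum_{j\le J}\Pi_j$, $\Pi^+=1-\Pi^-$ and $\rho_0(x)=\Pi^-(x,x)$.

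*Step 1: two consequences of Mehler's formula.* For ${\rm Re}\,\tau>0$, the kernel of $e^{-\tau H}$ is

$$K_\tau(x,x')=(2\pi\sinh\tau)^{-3/2}\exp\Big[-\frac{x^2+x'^2}2\tanh\frac\tau2-\frac{(x-x')^2}{2\sinh\tau}\Big].\tag{10}$$

If also $|{\rm Im}\,\tau|\le1$, then $\tanh(\tau/2)$ and $1/\sinh\tau$ have positive real parts, and $|\sinh\tau|\ge c|\tau|$. With $\tau=\Lambda^{-1}+it$, define

$$m(z)=\int_{-1}^1(1-|t|)\,e^{i\Lambda t}e^{-\tau z}\,dt=e^{-z/\Lambda}\Big[\frac{\sin((z-\Lambda)/2)}{(z-\Lambda)/2}\Big]^2.$$

This function is nonnegative, and $m(z)\ge c$ for $|z-\Lambda|\le\frac12$. Therefore

$$c\,\Pi_J(x,x)\le m(H)(x,x)\le C\int_{-1}^1|\tau|^{-3/2}dt\le C\sqrt\Lambda .$$

The same argument with $j+2$ in place of $\Lambda$ gives the known bound [12]

$$\Pi_j(x,x)\le C\sqrt\Lambda\qquad(j\le J).\tag{11}$$

Next let $V_{ik}$ be the matrix elements of $V$ between oscillator orbitals of energies $E_i$ and $E_k$. We claim

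$$S\equiv\sum_{E_i<\Lambda<E_k}\frac{|V_{ik}|^2}{E_k-E_i}\le C\sqrt\Lambda\int V^2.\tag{12}$$

In each term, the interval $[E_i,E_k]$ contains $[\Lambda-\frac12,\Lambda+\frac12]$. Hence

$$\int_0^1m\big(sE_i+(1-s)E_k\big)\,ds\ge\frac c{E_k-E_i}.$$

Since $m\ge0$, we may extend the sum to all pairs $(i,k)$. With $\tau_1=s\tau$ and $\tau_2=(1-s)\tau$, this gives

$$S\le C\int_{-1}^1dt\int_0^1ds\,\Big|\iint V(x)\,K_{\tau_1}(x,x')K_{\tau_2}(x,x')\,V(x')\Big|.$$

By (10), the kernel $K_{\tau_1}K_{\tau_2}$ is a constant times a convolution with $e^{-bx^2/2}$, placed between two multiplication operators of norm at most one. Here $b=1/\sinh\tau_1+1/\sinh\tau_2$ has positive real part. By Fourier transformation, the convolution has norm $(2\pi/|b|)^{3/2}$. The double integral is therefore at most

$$\big(2\pi|\sinh\tau_1+\sinh\tau_2|\big)^{-3/2}\int V^2\le C|\tau|^{-3/2}\int V^2 .$$

The last step uses that the real parts of the two hyperbolic sines have the same sign, as do their imaginary parts. This bound at $t=0$ justifies exchanging the sum and the integrals. Integration over $t$ proves (12).

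*Step 2: part (a).* We use the generating function of the shell densities; see Ref. [13] for related identities. Eq. (10) gives

$$G(\sigma,x)\equiv\sum_j\sigma^j\,\Pi_j(x,x)=[\pi(1-\sigma^2)]^{-3/2}\exp\Big(-x^2\,\frac{1-\sigma}{1+\sigma}\Big).$$

The density with a half-filled last shell is $\bar\rho=\rho_0-\frac12\Pi_J(x,x)$. It is the coefficient of $\sigma^J$ in $G\,(1+\sigma)/[2(1-\sigma)]$. Differentiating, we obtain

$$\frac{\partial\bar\rho}{\partial(x^2)}=-\frac12\Pi_J(x,x).$$

By (11), $0\le\bar\rho(0)-\bar\rho(x)\le C\sqrt\Lambda\,x^2$ and $|\rho_0-\bar\rho|\le C\sqrt\Lambda$.

The coefficient of $\sigma^{2j}$ in $(1-\sigma^2)^{-3/2}$ is comparable to $\sqrt{j+1}$. So $\bar n\equiv\bar\rho(0)$ is comparable to $\Lambda^{3/2}$, and hence to $n_*$. This proves the first two bounds in (a).

Finally, $\rho_0\le e^\Lambda K_1(x,x)\le Ce^{\lambda-0.46x^2}$. For $x^2\ge8\lambda$ this is at most $Ce^{-x^2/4}$, which is the third bound.

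*Step 3: part (b).* An unperturbed ground state occupies a subspace of the range of $\Pi^-$, so $F[V]\le\int\rho_0V$.

For the lower bound we use the block decomposition of Ref. [10] and the energy slicing of Rumin [11]. Let $\Gamma$ project on any $N_f$ orbitals of finite energy. Put

$$Q=\Gamma-\Pi^-,\qquad Z=\Pi^-(1-\Gamma)\Pi^-,\qquad A=|H-J-\tfrac32|.$$

Then $Q^2=\Pi^+\Gamma\Pi^++Z$, and

$${\rm Tr}(H+V)\Gamma-E_f[0]=\int\rho_0V+T+{\rm Tr}\,VQ,\qquad T={\rm Tr}\,AQ^2.\tag{13}$$

The quantity $T$ satisfies both $T\ge{\rm Tr}\,AZ$ and $T\ge\sum_{E_i<\Lambda<E_k}(E_k-E_i)|Q_{ik}|^2$.

We split ${\rm Tr}\,VQ$ into blocks. The block $\Pi^+Q\Pi^+$ contributes a nonnegative amount, since $V\ge0$. By the Cauchy-Schwarz inequality, the two off-diagonal blocks contribute at least $-T/2-2S$. The remaining block contributes $-\int V\rho_Z$, where $\rho_Z$ is the density of $Z$.

For $z\ge0$, let $\rho_z$ be the density of $1_{A>z}\,Z\,1_{A>z}$. We have $0\le Z\le\Pi^-$, and at most $1+z$ shells of the sea have $A\le z$. The triangle inequality and (11) therefore give

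$$\rho_Z(x)\le2\rho_z(x)+C\sqrt\Lambda\,(1+z).$$

Integrate this over $0<z<4V(x)$ and then over $x$. Since $\int_0^\infty dz\int\rho_z={\rm Tr}\,AZ\le T$, we find

$$\int V\rho_Z\le\frac T2+C\sqrt\Lambda\int(V+V^2).$$

Inserting these bounds and (12) in (13) proves (b).

*Step 4: part (c).* Let $E_j(V)$ be the eigenvalues of $H+V$ in increasing order. Dirichlet orbitals in a cube of side $R_f$ just outside the ball show that

$$E_j(V)\le C\mu\max\{1,\ell^2/R_f^2\}\qquad(j\le N_f).$$

For $\ell>R_f$ this proves (c), as in the TF model.

For $\ell\le R_f$, we use $E_j(V)\ge E_j(0)$ and the convexity of the exponential:

$${\rm Tr}\big(e^{-H/\mu}-e^{-(H+V)/\mu}\big)\ge\sum_{j\le N_f}\frac{E_j(V)-E_j(0)}\mu\,e^{-E_j(V)/\mu}\ge\frac{c\,F[V]}\mu .$$

In the Feynman-Kac formula for the left side, only paths that meet the ball contribute. The left side is therefore at most $C\mu^{3/2}\langle(\ell+X)^3\rangle$, where $X$ is the largest excursion of a Brownian bridge of duration $1/\mu$. Since $\langle X^3\rangle\le Ck_F^{-3}$, part (c) follows. ∎

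### ii) *Rigidity of the pure condensate*

Write $\delta[u]=B[u]-B_0$ for normalized $u\ge0$.

**Lemma 2.** *The following bounds hold uniformly in $\gamma\in[0,1)$.*

*(a) $B_0\le C$ and $n_0\le C$.*

*(b) $\int|u^2-n_0|\le C\sqrt{\delta[u]}$.*

*(c) If $0\le\zeta\le1$ is Lipschitz and $s\equiv\int n_0(1-\zeta^2)\le\frac12$, then*

$$\delta\big[\zeta u_0/\sqrt{1-s}\,\big]\le C\Big(s+\int n_0|\nabla\zeta|^2\Big).$$

*Proof.* The minimizer $u_0$ is positive, radially decreasing and exponentially decaying [14]. It is the ground state of $H_0=-\epsilon^2\nabla^2+y^2+\gamma n_0$, with eigenvalue $\mu_0\le2B_0$. Any fixed trial function gives $B_0\le C$.

For $\gamma\ge\frac12$, the maximum principle gives $\gamma n_0\le\mu_0$. For $\gamma\le\frac12$, the inequality $-\epsilon^2\nabla^2u_0\le\mu_0u_0$ gives $u_0\le e^{\mu_0}e^{\epsilon^2\nabla^2}u_0\le C$. This proves (a).

With $v=u/u_0$ and $n=u^2$, we have the standard identity

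$$\delta[u]=\langle u,(H_0-\mu_0)u\rangle+\frac\gamma2\int(n-n_0)^2=\epsilon^2\int n_0|\nabla v|^2+\frac\gamma2\int(n-n_0)^2.\tag{14}$$

Together with (a), it gives (c).

For (b), first let $\gamma\le\gamma_0$, where $\gamma_0$ is a small absolute constant. The gap of $H_0$ is then at least $2\epsilon-\gamma\sup n_0\ge1$. Hence

$$\int|n-n_0|\le2\sqrt{1-\langle u,u_0\rangle^2}\le2\sqrt\delta .$$

Now let $\gamma\ge\gamma_0$, and put $p=(1-v)_+$. Then $n_0p\le(n_0-n)_+\le2n_0p$. Since $\int|n-n_0|=2\int(n_0-n)_+$, it suffices to bound $\int n_0p$.

Choose a smooth cutoff $\zeta$ that vanishes for $y^2\le\mu_0+1$ and equals one outside a ball $\Omega$ of bounded radius. By (14), $\int_\Omega n_0p\le C\sqrt\delta$. On the support of $\zeta$, the GP equation gives $n_0\le\frac12\epsilon^2\nabla^2n_0$. Integrating by parts,

$$\int\zeta n_0p\le\frac{\epsilon^2}2\int\big(-\zeta\,\nabla p\cdot\nabla n_0+n_0\nabla p\cdot\nabla\zeta+n_0p\,\nabla^2\zeta\big).$$

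The first two terms are at most $C\sqrt\delta$, by Cauchy-Schwarz, (14) and $\epsilon^2\int|\nabla u_0|^2\le B_0$. The third is at most $C\int_\Omega n_0p$. This proves (b). ∎

### iii) *Proof of Theorem 1*

We first put Lemma 1 in scaled form. Let $q=k_FL=2\lambda/r$. In the orbital model, condition (3) gives

$$P=\frac{q^5}{6\pi^2R_mN_bL^4}\le q^5,\qquad w=\frac{hk_F\,q^2}{6\pi^2L^4}\le q^2.\tag{15}$$

Let $W(y)=h\rho_0(Ly)/L^2$ and $\bar w=h\bar n/L^2\in[cw,Cw]$. For $n\ge0$, not necessarily normalized, Lemma 1 gives

$$\bar w\int n-Cw\int n\Big(\frac n\nu+\frac{y^2}{r^2}+\frac\theta\lambda\Big)\le f[n]\le\int Wn,\tag{16}$$

$$W\le Cw,\qquad W\le\bar w+Cw\Big(\frac{y^2}{r^2}+\frac\theta\lambda\Big),\qquad W\le C\theta w\,e^{-\lambda y^2/2r^2}\ \ (|y|\ge2r).\tag{17}$$

For bounded $n$ supported in $|y|\le\ell$, Lemma 1(c) and (15) give

$$f[n]\le C(P\ell^3+P^{2/5}).\tag{18}$$

Let $u$ be a ground state, and put $\Delta=\mathcal E[u]-B_0=\delta[u]+f[n]$. Both terms are nonnegative, and every trial state bounds $\Delta$ from above.

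*The first bound in (7).* Since $D\le2$, we may assume that $R_*$ is below a small absolute constant. By Lemma 2(b), it suffices to show $\delta[u]\le CR_*^{2/5}$. There are four cases.

**Case 1: $R_*=w$.** The trial state $u_0$ gives $\Delta\le f[n_0]\le Cw$.

**Case 2: $R_*=P$.** Cut $u_0$ off between the radii $\ell$ and $2\ell$, with $\ell=P^{-1/5}$. Since $\int y^2n_0\le C$, Lemma 2(c) and (18) give

$$\Delta\le C(\ell^{-2}+P\ell^3+P^{2/5})\le CP^{2/5}.$$

**Case 3: $R_*=r$.** Cut a hole in $u_0$, with $\zeta=0$ for $|y|\le\sqrt r$ and $\zeta=1$ for $|y|\ge2\sqrt r$. Lemma 2(c), (15) and (17) give

$$\Delta\le C\sqrt r+C\theta\,(\lambda/r)^2e^{-\lambda/2r}\le C\sqrt r .$$

Here we used that $\lambda\ge1$ when $\theta=1$.

**Case 4: $R_*=R_{buo}+R_{med}$.** Now $f$ may be large, but it is almost independent of $n$. By monotonicity, $f[n]\ge f[\min(n,\nu)]$. Applying (16) to $\min(n,\nu)$ yields

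$$f[n]\ge\bar w-Cw\int n\min\Big(1,\frac n\nu\Big)-CR_{buo}B[u]-C\theta\,\frac w\lambda .$$

We have $\gamma\int n^2\le2B[u]$ and $\int n^{5/3}\le C(1+B[u])$. The latter follows from the Gagliardo-Nirenberg inequality if $\gamma\le\frac12$, and from $n^{5/3}\le n+n^2$ otherwise. Bounding $\min(1,n/\nu)$ by either $n/\nu$ or $(n/\nu)^{2/3}$, we get

$$w\int n\min\Big(1,\frac n\nu\Big)\le CR_{med}\,(1+B[u]).$$

The shell term is controlled by (15):

$$\theta\,\frac w\lambda\le\theta\,\frac{\sqrt w\,q}\lambda\le2\sqrt{R_{buo}} .$$

Thus $f[n]\ge\bar w-C\sqrt{R_*}\,(1+\delta[u])$. On the other hand, (16) and (17) give $f[n_0]\le\bar w+C\sqrt{R_*}$. Minimality implies

$$\delta[u]\le f[n_0]-f[n]\le C\sqrt{R_*}\,(1+\delta[u]).$$

For small $R_*$, it follows that $\delta[u]\le C\sqrt{R_*}$.

*The second bound in (7).* We may now assume that $R_*$ exceeds a large absolute constant. Then $w,P,r\ge R_*$. In the orbital model, (15) also gives $\lambda=qr/2\ge R_*/2$. We use two trial states built from a fixed smooth bump supported in the unit ball.

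The first is a droplet at the center, of radius $\ell=\max\{P^{-1/5},(\gamma/P)^{1/6}\}\le1$. Its boson energy is at most $C(\ell^{-2}+\gamma\ell^{-3})$. With (18),

$$\Delta\le C\big(P^{2/5}+\sqrt{\gamma P}\,\big).$$

This gives $\Delta/P\le CP^{-1/2}$. If $R_{med}\ge1$, it also gives

$$\frac\Delta w\le C\Big[\Big(\frac{\nu^{2/3}}w\Big)^{3/5}+\Big(\frac{\gamma\nu}w\Big)^{1/2}\Big]\le CR_{med}^{-1/2}.$$

The second trial state, used when $R_{buo}\ge16$, is the bump moved to the distance $1+rR_{buo}^{1/4}$ from the center. By (17),

$$\Delta\le Cr^2R_{buo}^{1/2}+Cw\,e^{-\sqrt{R_{buo}}/2}\le Cw\,R_{buo}^{-1/2}.$$

One of $R_{buo}$ and $R_{med}$ is at least $R_*/2$. Therefore

$$\Delta\le C\min(w,P)\,R_*^{-1/2}.\tag{19}$$

It remains to show that overlap with $n_0$ costs energy. Let

$$\Theta=\int\min(n,n_0)=1-D/2,\qquad n'=\kappa\min(1,\nu)\min(n,n_0),$$

where $\kappa\le1$ is a small absolute constant. Then $n'\le n$ and $n'/\nu\le C\kappa$. Monotonicity and (16) give

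$$\Delta\ge f[n']\ge\kappa\min(w,P)\Big[\Big(c-C\kappa-\frac{C\theta}\lambda\Big)\Theta-\frac C{r^2}\Big].$$

Fix $\kappa$ so that $C\kappa\le c/4$. For large $R_*$ we also have $C\theta/\lambda\le c/4$. Comparison with (19) gives $\Theta\le CR_*^{-1/2}$. ∎

### iv) *Proof of Theorem 2*

Along the sequence, $r$ and $\nu$ tend to infinity. We first show that $f$ becomes local.

Let $N(s,V)=n_*\int(a+s-V/\mu)_+^{3/2}$. For $s\ge0$ we have $N(s,0)=(1+s)^3N_f$ and

$$0\le N(s,0)-N(s,V)\le\frac{3n_*}{2\mu}\sqrt{1+s}\int V.$$

The maximum in (8) is attained at the $s\ge0$ with $N(s,V)=N_f$. Since $(1+s)^3-1\ge3s\sqrt{1+s}$, this $s$ is at most $n_*\int V/(2\mu N_f)\le C/(\nu r^3)$.

The function maximized in (8) is concave, with slope at most $\frac32n_*\int V$ at $s=0$. Let $f_{loc}$ be the scaled form of $F_{loc}$ in (9). Then, uniformly over normalized $n$,

$$0\le f[n]-f_{loc}[n]\le\tfrac32ws\le C\chi/r^3\to0.\tag{20}$$

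*Part (a).* Eq. (9) and $a_+^{3/2}\ge1-\frac32y^2/r^2$ give $\mathcal E[u]\ge w+B_{\rm eff}[u]$ for every $u$.

Up to bounded changes of the length and energy units, $B_{\rm eff}$ has the form (4), so Lemma 2 applies to it. Cut its minimizer off at a fixed large radius $\ell$, at a cost $O(\ell^{-2})$. For this bounded, compactly supported state, (20) and Taylor expansion give $\mathcal E=w+B_{\rm eff}+o(1)$.

Since $\ell$ is arbitrary, the ground states satisfy $B_{\rm eff}[u]-\min B_{\rm eff}\to0$. Lemma 2(b) completes the proof.

*Part (b).* By (20),

$$\mathcal E[u]=\epsilon^2\int|\nabla u|^2+w\int n\,\varphi(y,n)+o(1),$$

where, with $a=1-y^2/r^2$,

$$\varphi(y,d)=\frac{y^2+\gamma d/2}w+\frac\nu d\int_0^{d/\nu}(a-t)_+^{3/2}\,dt .$$

The last term lies in $[0,1]$, decreases with $d$, and is Lipschitz in $a$.

Let $\varphi_*=\inf\varphi$. We claim that $\limsup\varphi_*<1$. Let $\sigma>0$ be small and fixed.

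- If $\beta_\infty>1$, take $y^2=\sigma r^2$ and $d\to0$. Then $\varphi\to1-\frac32(1-1/\beta)\sigma+O(\sigma^2)$.
- If $\chi_\infty>\gamma_\infty$, take $y=0$ and $d=\sigma\nu$. Then $\varphi=1-\frac34(1-\gamma/\chi)\sigma+O(\sigma^2)$.

Next choose $(y_1,d)$ with $\varphi(y_1,d)\le\varphi_*+o(1)$. Necessarily $y_1^2=O(w)$ and $d=O(w)$. We may assume $d\ge1$, because raising $d$ to $1$ costs $O(1/w)$.

Take the trial density $d\,\zeta\big(d^{1/3}(y-y_1)\big)^2$. Here $0\le\zeta\le1$ is a fixed smooth function of compact support, with $\int\zeta^2=1$ and $\int_{\zeta<1}\zeta^2\le\eta$. The kinetic energy is $O(d^{2/3})=o(w)$. On the plateau $\varphi=\varphi_*+o(1)$, and on the edge $\varphi$ is bounded. Since $\eta$ is arbitrary,

$$\min\mathcal E\le w\,(\varphi_*+o(1)).\tag{21}$$

For a ground state and fixed $\ell$, let $\Sigma=\{|y|\le\ell,\ n\le\ell\}$. On $\Sigma$ we have $\varphi\ge1-o(1)$, and elsewhere $\varphi\ge\varphi_*$. Thus (21) forces $\int_\Sigma n\to0$. The set $\{n>\ell\}$ has volume at most $1/\ell$, so

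$$\Theta\le\int_\Sigma n+\int_{|y|>\ell}n_0+\frac{\sup n_0}\ell\le o(1)+\frac C\ell .$$

Letting $\ell\to\infty$ gives $D\to2$. ∎

## V. Results

First we compare the two criteria. Since $R_*\le w\le CR_{int}$, Theorem 1 proves one half of the proposal of Ref. [1]: a small $R_{int}$ leaves the profile unchanged.

The other half fails. Take $R_m=R_\omega=gN_b=1$ and let $N_f=N\to\infty$. Both of the following families satisfy (3) and have $k_Fa_{bf}\to0$.

- For $N_b=N$ and $h=N^{-1/4}$, we have $R_{int}\sim N^{1/4}$ but $P\sim N^{-1/6}$. The Fermi pressure is too low to deform the condensate.
- For $N_b\sim N^{1/3}$ and $h=N^{-1/3}$, we have $R_{int}\sim r\sim N^{1/6}$ and $P\sim N^{1/2}$, but $R_{buo}+R_{med}\sim N^{-1/6}$. The large mean field is almost constant across the condensate.

In both families $R_{int}\to\infty$ while $D\to0$, in the TF and the orbital model alike.

We next turn to Theorem 2. In terms of the scattering lengths, its threshold parameters are

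$$\beta=\frac{R_m(1+R_m)}\pi\,R_\omega^2\,k_Fa_{bf},\qquad\frac\chi\gamma=\frac{(1+R_m)^2}{2\pi R_m}\,\frac{k_Fa_{bf}^2}{a_{bb}}.$$

Both grow as $N_f^{1/6}$, whereas $R_{int}$ grows as $N_f^{1/2}$. The condition $\chi/\gamma=1$ is the instability of the uniform mixture [5].

Theorem 2 also shows that both extremes occur in the window left open by (7). In its limit, $R_*\to\frac23(\beta_\infty+\chi_\infty/\gamma_\infty)$ is finite, and part (b) gives $D\to2$. For $\gamma_\infty=1$, part (a) gives an inverted parabola whose radius is multiplied by $[(1-\chi_\infty)/(1-\beta_\infty)]^{1/5}$. Hence $D\to0$ on the segment $0<\beta_\infty=\chi_\infty<1$. This is the line $h/g=R_mR_\omega^2$, on which the fermion density is flat [4].

Table I evaluates (5) and (6) for parameter sets of Ref. [1]. The first three rows are for ${}^{39}$K-${}^{40}$K, with $g=2.68\times10^{-2}$, $h=1.57\times10^{-2}$ and $N_f=10^3$. The last column summarizes what that paper reports. The ordering by $R_*$ agrees with those reports. Since we have not computed $C$, the table is only an illustration.

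**Table I.** Values of the ratios for parameter sets of Ref. [1], with $R_m=1$.

| System | $w$ | $P$ | $r$ | $R_{buo}+R_{med}$ | $R_*$ | Reported change |
|---|---|---|---|---|---|---|
| $N_b=10^3$, $R_\omega=1$ | 0.015 | 0.26 | 3.1 | 0.0023 | 0.0023 | negligible |
| $N_b=10^4$, $R_\omega=1$ | 0.0062 | 0.041 | 2.0 | 0.0022 | 0.0022 | negligible |
| $N_b=10^3$, $R_\omega=10$ | 0.49 | 83 | 0.98 | 0.51 | 0.49 | visible |
| Fig. 1a of Ref. [1] | 0.66 | 0.90 | 0.90 | 1.1 | 0.66 | large |
| Fig. 1b of Ref. [1] | 0.066 | 0.42 | 1.9 | 0.024 | 0.024 | very small |

## VI. Summary

We have proved that the single ratio $R_*$ of Eq. (6) controls the change of the condensate profile in a trapped, repulsive boson-fermion mixture. The profile is preserved as $R_*\to0$ and loses all overlap with the original one as $R_*\to\infty$, uniformly in the remaining parameters. In the dilute regime this holds with exact fermion orbitals, so shell effects do not alter the criterion. For a large TF sea, the exact thresholds are $\beta=1$ and $\chi=\gamma$.

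The results concern mean-field ground states in concentric isotropic traps. We do not claim that the exponents in (7) are optimal. Attractive boson-fermion interactions are not covered: the energy (1) is then unbounded below, and a criterion would have to refer to metastable states.
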